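\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Barc}{\operatorname{Bar}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\title[$A_\infty$-extensions of coordinate rings]
{$A_\infty$-extensions of homogeneous coordinate rings via the \v Cech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a $d$-dimensional projective variety, such
that the powers of $L$ have cohomology only in degrees $0$ and $d$. We give a
short proof of Polishchuk's theorem that the cohomology algebra of
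$\bigoplus_{p\in\Z}L^p$ carries exactly one nontrivial $A_\infty$-structure up
to strict isomorphism and rescaling, and that strict isomorphisms are unique up
to homotopy. Uniqueness and nontriviality both follow from one acyclicity
lemma, which is proved by summing a geometric series. We also determine which
rescalings must be allowed over an arbitrary field.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d\ge1$ over a field $k$, and let
$L$ be an ample line bundle on $X$. The algebra
$$A=\bigoplus_{p,q}H^q(X,L^p)$$
has a {\it cohomological} grading by $q$ and an {\it internal} grading by $p$.
Following \cite{P1}, we call an $A_\infty$-structure $m=(m_n)$ on $A$
{\it admissible} if $m_1=0$, $m_2$ is the given product, and every $m_n$
preserves the internal grading. Morphisms and homotopies must preserve this
grading too. An $A_\infty$-isomorphism $f=(f_n)$ is {\it strict} if $f_1=\id$.
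A structure is {\it trivial} if it is $A_\infty$-isomorphic to one whose only
nonzero operation is $m_2$.

The algebra $A$ is the cohomology of the \v Cech dg-algebra $K$ of
$\bigoplus_pL^p$, taken with respect to a finite affine covering. Kadeishvili's
theorem (\cite{K1}, \cite[3.3]{Keller}) says that there is an admissible
structure $m$ with an $A_\infty$-morphism $(A,m)\to K$ inducing the identity on
cohomology, and that $m$ is unique up to strict isomorphism. Such structures
are called {\it canonical}. The choice of covering does not matter, since the
\v Cech algebra of the union of two coverings maps quasi-isomorphically to the
\v Cech algebra of each.

Suppose that $A$ lives in cohomological degrees $0$ and $d$. As $m_n$ has
degree $2-n$, only the operations $m_{wd+2}$ with $w\ge0$ can be nonzero. For
$\mu\in k$ define
$$m^{(\mu)}_2=m_2,\qquad m^{(\mu)}_{wd+2}=\mu^w\,m_{wd+2}\quad(w\ge1).$$
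This is again an admissible structure, because every term of the
$A_\infty$-identity with $wd+3$ arguments gets multiplied by $\mu^w$. For
$\mu\ne0$ we call it a {\it rescaling} of $m$. Our purpose is to give a simple
proof of the main theorem of Polishchuk's paper \cite[Theorem 1.1]{P1}, in the
following precise form.

\begin{thm}\label{mainthm}
Assume that $H^q(X,L^p)=0$ for all $p\in\Z$ and all $q\neq0,d$. Let $m$ be a
canonical $A_\infty$-structure on $A$.

\noindent
(i) Every admissible structure on $A$ is strictly isomorphic to $m^{(\mu)}$ for
exactly one $\mu\in k$, and it is trivial if and only if $\mu=0$. Thus $m$ is
nontrivial, and it is the only nontrivial admissible structure up to strict
isomorphism and rescaling.

\noindent
(ii) Any two strict isomorphisms from one admissible structure on $A$ to
another are homotopic.
\end{thm}

\begin{rems}
1. In \cite{P1} rescalings are written as $(\la^{n-2}m_n)$ with $\la\in k^*$,
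which amounts to $\mu=\la^d$. This agrees with our definition when every
element of $k$ is a $d$-th power, for instance when $d=1$ or $k$ is
algebraically closed. Over other fields the statement in \cite{P1} has to be
read with $\la$ a $d$-th root of an arbitrary element of $k^*$. Indeed, by (i),
allowing only $\la\in k^*$ leaves one nontrivial class for each element of
$k^*/(k^*)^d$. For $\mathbb{P}^2$ over $\mathbb{R}$ there would be two.

\noindent
2. In \cite{P1} the bundle $L$ is very ample. We use only ampleness.
\end{rems}

The proof in \cite{P1} reduces the theorem, by obstruction theory, to two
separate calculations. The first bounds the Hochschild cohomology of $A$. It
uses a spectral sequence for the sheafified bar resolution, further spectral
sequences for iterated bar complexes, and two filtrations on Hochschild
cochains together with a convergence lemma. The second proves nontriviality by
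computing, inductively, a higher Massey product in the derived category of $X$.
The later generalization in \cite{P2} treats the Hochschild cohomology by the
same method, and we know of no other proof. For a recent application to mirror
symmetry, see \cite{BH}.

We keep the obstruction theory, which goes back to Kadeishvili \cite{K2}, and
replace both calculations by Lemma \ref{keylem}. Let $R$ and $M$ be the parts
of $A$ of cohomological degrees $0$ and $d$. The \v Cech complex is an exact
sequence leading from $R$ to $M$, and the lemma says that its intermediate
terms give acyclic complexes of Hochschild cochains. So an argument from $M$
can be traded for an argument from $R$, at the cost of a shift by $d+1$. The
required vanishing then comes from counting arguments. The same lemma shows
that $K$ is not formal. No spectral sequences or Massey products are needed.

The estimate obtained in this way (Theorem \ref{vanishthm}) is that of
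\cite[Theorem 3.3]{P1}. The separation of cochains into $R$-valued and
$M$-valued parts also comes from there; for general square-zero extensions see
\cite{CMRS}. The homotopy in Lemma \ref{keylem} is the classical one that
inserts a central element (see \cite{Lod}, \cite{LMSS}). The lemma itself is a
cochain version of a familiar principle of local cohomology: localizations are
orthogonal to torsion modules and to complete modules (\cite{GM}, \cite{DG}).
We prove all these ingredients below in the form in which they are used.

\vspace{2mm}
\noindent
{\it Convention}. As in \cite{P1}, it is understood that $H^0(X,\OO_X)=k$ and
$H^0(X,L^p)=0$ for $p<0$. We use nothing else about the word ``variety''. The
hypothesis of Theorem \ref{mainthm} is in force from now on. Tensor products
are over $k$, and all maps preserve the internal grading unless stated
otherwise.

\section{Preliminaries}

\subsection{Strict isomorphisms and homotopies}

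Let $C^n_w$ be the space of maps $A^{\ot n}\to A$ of cohomological degree
$-wd$. The Hochschild differential $\de:C^n_w\to C^{n+1}_w$ is
\begin{equation}\label{hoch}
\begin{split}
\de c(a_1,\ldots,a_{n+1})={}&\epsilon\, a_1c(a_2,\ldots,a_{n+1})
+\sum_{l=1}^n(-1)^lc(\ldots,a_la_{l+1},\ldots)\\
&+(-1)^{n+1}c(a_1,\ldots,a_n)a_{n+1},
\end{split}
\end{equation}
where $\epsilon=(-1)^{wd\deg a_1}$. We denote the cohomology by $HH^n_w$.

We use the description of $A_\infty$-notions in terms of the tensor coalgebra
$\Barc(A)=\bigoplus_{n\ge1}A[1]^{\ot n}$ (see \cite{Keller}). The $n$-th
{\it component} of an endomorphism of $\Barc(A)$ is its part
$A[1]^{\ot n}\to A[1]$, regarded as a map $A^{\ot n}\to A$. Admissible
structures $m,m'$ are the components of coderivations $D,D'$ of degree $1$ and
square zero. Any sequence of maps $f_n$ of degree $1-n$ with $f_1=\id$ is the
sequence of components of a unique coalgebra automorphism $F$. It is a strict
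isomorphism from $m$ to $m'$ when $D'F=FD$.

Given two such automorphisms $F,F'$, an {\it $(F,F')$-coderivation} is a
homogeneous map $E$ satisfying
$$\Delta E=(F\ot E+E\ot F')\Delta.$$
It is determined by its components $e_n$, which are arbitrary maps of degree
$\deg E+1-n$. Explicitly, $E$ is the sum of all the maps
$$f_{i_1}\ot\cdots\ot f_{i_r}\ot e_n\ot f'_{j_1}\ot\cdots\ot f'_{j_t},
\qquad r,t\ge0.$$
A {\it homotopy} between strict isomorphisms $F,F'$ from $m$ to $m'$ is an
$(F,F')$-coderivation $H$ of degree $-1$ such that $F-F'=D'H+HD$.

\begin{lem}\label{leadlem}
Let $E$ be an $(F,F')$-coderivation with $e_i=0$ for $i<n$. Then the first $n$
components of $D'E-(-1)^{\deg E}ED$ vanish, and the next one is $\pm\de e_n$.
\end{lem}

\begin{proof}
Since $m_1=m'_1=0$, a nonzero term needs at least $n+1$ arguments. Those with
exactly $n+1$ arguments are $m_2(f_1\ot e_n)$, $m_2(e_n\ot f'_1)$ and
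$e_n(\id\ot\cdots\ot m_2\ot\cdots\ot\id)$. As $f_1=f_1'=\id$, undoing the shift
turns them into the terms of \eqref{hoch}, up to a common sign.
\end{proof}

\subsection{Obstructions}

The following proposition is standard.

\begin{prop}\label{obstrprop}
(i) If $m$ is admissible then $m_{d+2}$ is a cocycle, and its class
$\kappa(m)\in HH^{d+2}_1$ is invariant under strict isomorphisms. If
$HH^{wd+2}_w=0$ for all $w\ge2$, then admissible structures with the same class
are strictly isomorphic.

\noindent
(ii) If $HH^{wd+1}_w=0$ for all $w\ge1$, then any two strict isomorphisms from
one admissible structure to another are homotopic.
\end{prop}

\begin{proof}
(i) Let $m,m'$ be admissible, let $F$ be any coalgebra automorphism with
$f_1=\id$, and put $E=D'F-FD$. This is an $(F,F)$-coderivation of degree $1$
with $D'E+ED=0$. By Lemma \ref{leadlem}, its first nonzero component is a
cocycle. We have $e_1=e_2=0$, and for $n\ge3$
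\begin{equation}\label{error}
e_n=m'_n-m_n\pm\de f_{n-1}+r_n,
\end{equation}
where $r_n$ depends only on $f_2,\ldots,f_{n-2}$ and vanishes when they do. For
degree reasons $f_2=\cdots=f_d=0$, and $e_n=0$ unless $n=wd+2$ with $w\ge1$. In
particular,
$$e_{d+2}=m'_{d+2}-m_{d+2}\pm\de f_{d+1}.$$
Taking $F=\id$ and $m$ without higher products, we see that $m'_{d+2}$ is a
cocycle. Taking for $F$ a strict isomorphism, we see that $\kappa$ is
invariant.

Now let $\kappa(m)=\kappa(m')$, and choose $F$ with $e_{d+2}=0$. Suppose that
$e_i=0$ for $i<n=wd+2$, where $w\ge2$. Then $e_n\in C_w^{wd+2}$ is a cocycle,
hence a coboundary. By \eqref{error} we can make it zero by changing $f_{n-1}$,
without affecting the $e_i$ with $i<n$. Each component of $F$ is changed at
most once, so the induction produces an $F$ with $E=0$.

(ii) Let $F,F'$ be strict isomorphisms from $m$ to $m'$. For an
$(F,F')$-coderivation $H$ of degree $-1$ put
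$$E=F-F'-(D'H+HD).$$
Both $F-F'$ and $D'H+HD$ are $(F,F')$-coderivations, the latter because
$D'F=FD$ and $D'F'=F'D$. So $E$ is an $(F,F')$-coderivation of degree $0$, and
$D'E=ED$. We have $e_1=0$, so for degree reasons $e_n=0$ unless $n=wd+1$ with
$w\ge1$.

Start with $H=0$, and suppose that $e_i=0$ for $i<n=wd+1$. By Lemma
\ref{leadlem}, $e_n\in C^{wd+1}_w$ is a cocycle, so $e_n=\de b$ for some $b$.
By the same lemma, adding $\pm b$ to the $(n-1)$-th component of $H$ makes
$e_n$ zero and leaves the earlier $e_i$ unchanged. The induction produces an
$H$ with $E=0$.
\end{proof}

\section{Calculations}

\subsection{An acyclicity lemma}

Put
$$R=\bigoplus_pH^0(X,L^p),\qquad M=\bigoplus_pH^d(X,L^p).$$
Then $R$ is commutative, $A=R\oplus M$ and $M^2=0$. We have $R_p=0$ for $p<0$,
and $M_p=0$ for $p\gg0$ by Serre's vanishing theorem.

Choose sections $s_0,\ldots,s_d$ of positive powers of $L$ with no common zero.
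This is possible over any field: by ampleness, each $s_i$ can be taken nonzero
at all generic points of the common zero locus of its predecessors. From now on
$(K,\pa)$ is the ordered \v Cech algebra of the covering by the affine sets
$\{s_i\ne0\}$. Our hypothesis gives an exact sequence of graded $R$-modules
\begin{equation}\label{cech}
0\to R\to K^0\to K^1\to\cdots\to K^d\to M\to0.
\end{equation}
Every $K^q$ is a finite direct sum of modules, on each of which some $s_i$ acts
bijectively.

Let $N_0,N_1,\ldots,N_w$ be graded $R$-modules, where $w\ge1$. We view them as
symmetric bimodules carrying only the internal grading. A {\it word} of length
$n$ is a sequence $(a_1,\ldots,a_n)$ of homogeneous elements with $w$ marked
positions, where the $i$-th marked letter lies in $N_i$ and the unmarked
letters lie in $R$. Let $C^n(N_1,\ldots,N_w;N_0)$ be the space of multilinear
$N_0$-valued functions on such words, that is, of degree-preserving linear maps
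$$\bigoplus_{i_0+\cdots+i_w=n-w}
R^{\ot i_0}\ot N_1\ot R^{\ot i_1}\ot\cdots\ot N_w\ot R^{\ot i_w}\to N_0.$$
Define $\de$ by \eqref{hoch} with $\epsilon=1$. Here the product of a marked
and an unmarked letter is marked, and we omit the terms in which two marked
letters are multiplied or a marked letter stands outside $c$. The result is a
complex, because it is a direct summand of the Hochschild complex of the
square-zero extension $R\oplus N_1\oplus\cdots\oplus N_w$ with coefficients in
$N_0$. We denote its cohomology by $H^n(N_1,\ldots,N_w;N_0)$.

Since $k$ is a field, this complex is an exact functor of each $N_i$. Since a
word has at least $w$ letters,
\begin{equation}\label{count}
C^n(N_1,\ldots,N_w;N_0)=0\quad\text{for }n<w.
\end{equation}

\begin{lem}\label{keylem}
The complex $C^\bullet(N_1,\ldots,N_w;N_0)$ is acyclic in each of the following
cases:

\noindent
(a) $N_0=R$, and $N_j=K^q$ for some $q$ and some $j\neq0$;

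\noindent
(b) $N_1=M$, and $N_j=K^q$ for some $q$ and some $j\neq1$.
\end{lem}

\begin{proof}
Replacing $N_j$ by its summands, we may assume that a homogeneous element
$s\in R$ of positive degree acts bijectively on $N_j$. For the moment allow
cochains of all internal degrees. Let $\si_0$ be the operator that multiplies
the value of a cochain by $s$. For $i\ge1$, let $\si_i$ multiply its $i$-th
marked argument by $s$. These are commuting chain maps of internal degree
$\deg s$, and $\si_j$ is invertible.

All the $\si_i$ are homotopic to one another. To see this, fix $0\le i<w$ and
set
$$hc(a_1,\ldots,a_n)=\sum_p(-1)^p\,c(a_1,\ldots,a_p,s,a_{p+1},\ldots,a_n),$$
where $s$ is unmarked and the sum is over those $p\ge0$ for which exactly $i$
of the letters $a_1,\ldots,a_p$ are marked. The terms of $h\de c$ in which $s$
remains a separate argument of $c$ are the terms of $\de hc$, with opposite
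signs. The other terms add up to
$$\sum_p\bigl(c(\ldots,a_ps,a_{p+1},\ldots)-c(\ldots,a_p,sa_{p+1},\ldots)\bigr),$$
where for $p=0$ the first term means $s\,c(a_1,\ldots,a_n)$. Since $R$ is
commutative, this sum telescopes, and we get $h\de+\de h=\si_i-\si_{i+1}$.

Put $u=\si_0\si_j^{-1}$ in case (a) and $u=\si_1\si_j^{-1}$ in case (b). Then
$u$ is an endomorphism of our complex of degree-preserving cochains. Composing
the above homotopies with $\si_j^{-1}$ shows that $1-u$ is null-homotopic on
this complex.

On the other hand, for a fixed word the value of $u^tc$ is zero when $t\gg0$.
In case (a) this value is $s^t\,c(\ldots,s^{-t}x_j,\ldots)$, where $x_j$ is the
$j$-th marked letter, and $c(\ldots,s^{-t}x_j,\ldots)$ is eventually an element
of $R$ of negative degree. In case (b) the first marked letter $x_1\in M$ is
replaced by $s^tx_1$, which is eventually zero. Therefore the series
$1+u+u^2+\cdots$ defines an inverse of $1-u$. A complex with a null-homotopic
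automorphism is acyclic.
\end{proof}

\subsection{Hochschild cohomology}

We write $N^{[w]}$ for the list $N,\ldots,N$ with $w$ entries.

\begin{thm}\label{vanishthm}
For $w\ge1$ and $n<w(d+2)$ we have $HH^n_w=0$. Moreover,
$\dim HH^{d+2}_1\le1$.
\end{thm}

\begin{proof}
Let $\Phi$ be an exact contravariant functor from graded $R$-modules to
complexes, such that all the $\Phi(K^q)$ are acyclic. Cutting \eqref{cech} into
$d+1$ short exact sequences, we get
$$H^n\Phi(M)\simeq H^{n-d-1}\Phi(R).$$
By Lemma \ref{keylem}(a), this applies in turn to each of the $w$ marked
arguments of $C^\bullet(M^{[w]};R)$. By Lemma \ref{keylem}(b), it applies in
turn to each marked argument of $C^\bullet(M^{[w+1]};M)$ other than the first.
Hence
\begin{align*}
H^n(M^{[w]};R)&\simeq H^{n-w(d+1)}(R^{[w]};R),\\
H^n(M^{[w+1]};M)&\simeq H^{n-w(d+1)}(M,R^{[w]};M).
\end{align*}
By \eqref{count}, the first group vanishes for $n<w(d+2)$ and the second for
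$n\le w(d+2)$. Also, $H^1(R;R)$ is the space of degree-preserving $R$-linear
maps $R\to R$, so
\begin{equation}\label{line}
H^{d+2}(M;R)\simeq H^1(R;R)=k.
\end{equation}

A cochain in $C^n_w$ takes values in $R$ when $w$ of its arguments lie in $M$
and the others in $R$. It takes values in $M$ when $w+1$ of them lie in $M$,
and it vanishes otherwise. This gives an exact sequence of complexes
$$0\to C^\bullet(M^{[w+1]};M)\to C^\bullet_w\to C^\bullet(M^{[w]};R)\to0.$$
(In the subcomplex and in the quotient, the first term of \eqref{hoch} survives
only for $a_1\in R$, and then $\epsilon=1$.) Thus $HH^n_w$ embeds into
$H^n(M^{[w]};R)$ for $n\le w(d+2)$, and both assertions follow.
\end{proof}

\subsection{Non-formality of the \v Cech algebra}

\begin{prop}\label{nonformal}
Equip $A$ with its product and no higher operations. Then no
$A_\infty$-morphism $g:A\to K$ induces the identity on cohomology.
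\end{prop}

\begin{proof}
Suppose that $g$ is such a morphism. Its defining equations
(see \cite[3.4]{Keller}) are $\pa g_1=0$ and, for $n\ge1$,
$$\pa g_{n+1}+\sum_{l=1}^n(-1)^l
\bigl(g_n(\id^{\ot l-1}\ot m_2\ot\id^{\ot n-l})-m_2(g_l\ot g_{n+1-l})\bigr)=0.$$
Since $K^q=0$ for $q<0$, the restriction of $g_1$ to $R$ is the inclusion
$R\subset K^0$, and $g_n$ vanishes on $R^{\ot n}$ for $n\ge2$. Let
$c_n\in C^n(M;K^{d+1-n})$ be the restriction of $g_n$ to words with exactly one
letter from $M$. On such a word, one factor of $g_l\ot g_{n+1-l}$ has all its
arguments in $R$, so the term vanishes unless that factor is $g_1$. The
equations therefore become
$$\pa c_{n+1}+\de c_n=0.$$

By descending induction we find $b_n\in C^n(M;K^{d-n})$, $n\ge0$, such that
$$c_n=\pa b_n-\de b_{n-1}\qquad(n\ge1).$$
For $n\ge d+2$ all three terms are zero. If the equation holds for $n+1$, then
$$\de c_n=-\pa c_{n+1}=\pa\de b_n=\de\pa b_n.$$
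So $c_n-\pa b_n$ is a cocycle in $C^\bullet(M;K^{d+1-n})$. This complex is
acyclic by Lemma \ref{keylem}(b), which provides $b_{n-1}$.

Now $b_0=0$ by \eqref{count}, so $g_1|_M=c_1=\pa b_1$. Thus $g$ induces zero on
$M$. This is a contradiction, because $M\ne0$ by \eqref{line}.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

We have $wd+1<w(d+2)$ for $w\ge1$, and $wd+2<w(d+2)$ for $w\ge2$. So Theorem
\ref{vanishthm} supplies both hypotheses of Proposition \ref{obstrprop}. This
proves (ii), and shows that two admissible structures are strictly isomorphic
exactly when they have the same class $\kappa$.

Let $m$ be canonical. If $\kappa(m)$ were zero, there would be a strict
isomorphism from $m^{(0)}$ to $m$. Its composition with $(A,m)\to K$ would
contradict Proposition \ref{nonformal}. Hence $\kappa(m)\ne0$, and by Theorem
\ref{vanishthm} it is a basis of $HH^{d+2}_1$. Since
$\kappa(m^{(\mu)})=\mu\,\kappa(m)$, every admissible structure is strictly
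isomorphic to $m^{(\mu)}$ for exactly one $\mu\in k$.

Finally, $m^{(0)}$ is trivial. Conversely, let $f$ be an
$A_\infty$-isomorphism from $m^{(\mu)}$ to a structure whose only nonzero
operation is the product. Then $f_1$ is an isomorphism of algebras, and
$f_1^{-1}\circ f$ is a strict isomorphism from $m^{(\mu)}$ to $m^{(0)}$. Hence
$\mu=0$, which completes the proof of (i). \qed

\end{document}
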